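\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\GCat}{\Gamma\text{-}\mathsf{Cat}}
\newcommand{\Perm}{\mathsf{PermCat}^{\mathsf{sus}}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}[1]{\underline{#1}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\bsma}{{\textstyle\bigwedge}}
\newcommand{\bwed}{{\textstyle\bigvee}}
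\newcommand{\bten}{{\textstyle\bigotimes}}
\newcommand{\bprod}{{\textstyle\prod}}

\title{Inverse \texorpdfstring{$K$}{K}-Theory via Lax Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem, due to Johnson and Yau, that Mandell's inverse $K$-theory is a non-symmetric multifunctor enriched in categories.
The proof places the inverse $K$-theory of a $\Gamma$-category inside a lax slice whose monoidal sum is the categorical product.
There the multiplicative structure is Day convolution, and the linearity constraints and their axioms are forced by the universal property of products.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Segal's $K$-theory \cite{segal} associates a $\Gamma$-space, and hence a connective spectrum, to each small permutative category.
Thomason \cite{thomason} proved that every connective spectrum is obtained in this way up to stable equivalence, and Mandell \cite{mandell} gave a second proof by constructing a homotopy inverse.
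The main step in that construction is a functor
\[
\cP \colon \GCat \longrightarrow \Perm
\]
from $\Gamma$-categories to small permutative categories, called \emph{inverse $K$-theory}.

Both sides record multiplicative structure by means of a $\Cat$-enriched multicategory.
\begin{itemize}
\item An operation in $\GCat$ is a morphism $X_1 \wedge \cdots \wedge X_k \to Z$ out of a Day convolution.
\item An operation in $\Perm$ is a strong multilinear functor.
\end{itemize}
The purpose of this paper is to give a new proof of the main result of Johnson and Yau \cite{JY}.

\begin{theorem}[\cite{JY}]\label{thm:main}
Mandell's functor $\cP \colon \GCat \to \Perm$ extends to a non-symmetric $\Cat$-enriched multifunctor.
\end{theorem}

The proof rests on two observations.
\begin{enumerate}
\item By the Yoneda Lemma, an object of $\cP X$ is a morphism $x \colon \Gamma^m \to X$ out of a finite wedge of representable $\Gamma$-categories.
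A morphism of $\cP X$ is a lax triangle over $X$ whose third side has a special form.
Allowing that side to be arbitrary gives a larger category, the \emph{lax slice} $\cL X$.
Finite wedges of representables are closed under Day convolution, so an operation $F$ acts on lax slices by
\[
(x^1, \ldots, x^k) \longmapsto F \circ (x^1 \wedge \cdots \wedge x^k).
\]
This one formula governs objects, morphisms, and the enrichment, in every arity.
\item In $\cL X$, unlike in $\cP X$, concatenation is a \emph{categorical product}.
A functor that preserves products in each variable, and the terminal object strictly, is multilinear in exactly one way.
So there are no linearity constraints to choose, and their compatibility with composition is automatic.
\end{enumerate}
These make $\cL$ a non-symmetric $\Cat$-enriched multifunctor, and Theorem~\ref{thm:main} follows by restriction.
The category $\cL X$ has a terminal object and therefore a contractible nerve.
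It serves only as a place in which the required equations are easy to prove.

\subsection*{Outline}

Section~\ref{sec:background} collects the definitions needed to state Theorem~\ref{thm:main}.
The proof has three parts.
\begin{itemize}
\item Section~\ref{sec:cartesian} shows that multilinearity is automatic for cartesian sums.
\item Section~\ref{sec:slice} constructs the multifunctor $\cL$.
\item Section~\ref{sec:restriction} restricts it to $\cP$.
\end{itemize}
Section~\ref{sec:application} recovers the application to ring categories.

\subsection*{Earlier Approaches}

We know of three earlier treatments.
Johnson and Yau \cite{JY} define the operations coordinate by coordinate, write the linearity constraints as explicit permutations, and compare composites directly.
Our argument produces the same multifunctor (Remark~\ref{rk:formulas}), and the product of sequences in Section~\ref{sec:slice} is theirs.
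Elmendorf \cite{elmendorf} independently obtains a similar result, without the enrichment, by passing through two intermediate multicategories and proving a separate multiplicativity theorem for each of three functors.
Yau \cite[Theorem~10.2.1]{yau} factors $\cP$ through a multicategory of diagrams indexed by a bipermutative category, whose construction uses Laplaza's coherence theorem.
That work also proves that $\cP$ is pseudo symmetric, a refinement that we do not consider.
The proof below uses none of these results.
It needs no intermediate multicategory, no coherence theorem for distributivity, and no computation with permutations.

The tools we use are standard.
The behavior of representables under convolution goes back to Day \cite{day}; see also \cite{im-kelly}, and \cite{lydakis} for $\Gamma$-spaces.
Lax slices are a familiar case of the Grothendieck construction.
Lemma~\ref{lem:cartesian}, which we prove directly, is an elementary instance of the principle that structure defined by a universal property is automatically coherent, as developed by Kelly and Lack \cite{kelly-lack} and, for functors of several variables, by L\'opez Franco \cite{lopez-franco}.
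What is new here, to our knowledge, is the embedding $\cP X \subset \cL X$ and its use to bring these tools to bear on inverse $K$-theory.

\section{Background}\label{sec:background}

This section contains only definitions and the standard properties of Day convolution.
A full account of enriched multicategories is in \cite[Chapter~6]{JYIII}.
A \emph{non-symmetric $\Cat$-enriched multifunctor} consists of an assignment on objects and a functor on each category of operations, strictly preserving units and composition.
We write $\ang{x^i}$ for a tuple $(x^1, \ldots, x^k)$.

\subsection*{Multilinear Functors}

A \emph{permutative category} $(\sfC, \oplus, e, \xi)$ is a symmetric monoidal category in which the associativity and unit isomorphisms are identities.
For a functor of several variables, we display only the variables under discussion.

\begin{definition}[\cite{EM}]\label{def:multilinear}
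Suppose $\sfC_1, \ldots, \sfC_k$, and $\sfD$ are permutative categories, with $k \geq 0$.
A \emph{$k$-linear functor} is a functor $H \colon \prod_i \sfC_i \to \sfD$ equipped with \emph{linearity constraints}
\[
H^2_i \colon H(a_1) \oplus H(a_2) \to H(a_1 \oplus a_2)
\qquad (1 \leq i \leq k,\ \ a_1, a_2 \in \sfC_i)
\]
that are natural in all variables and satisfy the following axioms.
\begin{description}
\item[Unity] $H$ takes the value $e$ on each tuple with an entry $e$, and the value $1_e$ on each tuple with an entry $1_e$.
\item[Constraint Unity] $H^2_i$ is an identity whenever $a_1$, $a_2$, or another variable is $e$.
\item[Associativity] $H^2_i (H^2_i \oplus 1) = H^2_i (1 \oplus H^2_i)$.
\item[Symmetry] $H(\xi) H^2_i = H^2_i \xi$.
\item[2-By-2] For $i \neq j$, $a_1, a_2 \in \sfC_i$, and $b_1, b_2 \in \sfC_j$, we have
\[
H^2_j (H^2_i \oplus H^2_i) = H^2_i (H^2_j \oplus H^2_j)(1 \oplus \xi \oplus 1)
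\]
on $H(a_1,b_1) \oplus H(a_2,b_1) \oplus H(a_1,b_2) \oplus H(a_2,b_2)$.
\end{description}
It is \emph{strong} if the constraints are invertible.
A \emph{$k$-linear transformation} is a natural transformation $\alpha \colon H \to K$ that satisfies $\alpha H^2_i = K^2_i (\alpha \oplus \alpha)$ for all $i$ and is the identity at each tuple with an entry $e$.
For $k = 0$ these are just the objects and morphisms of $\sfD$.
\end{definition}

Small permutative categories, strong multilinear functors, and multilinear transformations form the $\Cat$-enriched multicategory $\Perm$ \cite[Section~6.6]{JYIII}.
Its units are identity functors with identity constraints.
On underlying functors and transformations, composition is the usual one, $H \circ \prod_i G_i$.
The constraint of this composite in the $j$th variable of $G_i$ is $H\big((G_i)^2_j\big) H^2_i$.

\subsection*{\texorpdfstring{$\Gamma$}{Gamma}-Categories}

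Let $\cF$ be the category of pointed sets $\ord{a} = \{0, \ldots, a\}$, for $a \geq 0$, and pointed maps.
The lexicographic identification $\ord{a} \wedge \ord{b} = \ord{ab}$ makes $\cF$ permutative, with unit $\ord{1}$.
A \emph{$\Gamma$-category} is a functor $X$ from $\cF$ to small pointed categories such that $X\ord{0}$ is terminal.
These are the objects of a 2-category $\GCat$.
Its 1-cells are natural transformations, and its 2-cells are modifications whose components at basepoints are identities.
We denote whiskering by juxtaposition and vertical composition by a dot.

Let $\Gamma^a = \cF(\ord{a}, -)$, regarded as a levelwise discrete $\Gamma$-category with the zero maps as basepoints.
The pointed Yoneda Lemma and the universal property of levelwise wedges give isomorphisms of categories
\begin{equation}\label{eq:yoneda-wedge}
\GCat(\Gamma^a, X) \cong X\ord{a}
\qquad\text{and}\qquad
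\GCat\big(\bwed_j Y_j, X\big) \cong \bprod_j \GCat(Y_j, X).
\end{equation}
We use the following facts about the Day convolution $\wedge$, formed over pointed categories; see \cite{day,im-kelly} and \cite[4.3.37 and 9.2.18]{JYIII}.
\begin{enumerate}
\item[(D1)] $(\GCat, \wedge, \Gamma^1)$ is symmetric monoidal closed in the $\Cat$-enriched sense.
In particular, $\wedge$ is a 2-functor that preserves wedges in each variable, and its coherence isomorphisms are 2-natural.
\item[(D2)] A 1-cell $\bigwedge_i X_i \to Z$ amounts to a natural family of pointed functors $\bigwedge_i X_i\ord{a_i} \to Z(\ord{a_1 \cdots a_k})$.
Composition corresponds to substitution of such families.
\item[(D3)] The 1-cell $\bigwedge_i \Gamma^{a_i} \to \Gamma^{a_1 \cdots a_k}$ given by $\ang{\alpha_i} \mapsto \bigwedge_i \alpha_i$ is invertible.
\end{enumerate}
The $\Cat$-enriched multicategory $\GCat$ has $\GCat(\bigwedge_i X_i, Z)$ as its category of operations $(X_1, \ldots, X_k) \to Z$, where an empty convolution is $\Gamma^1$.
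Its composition is $F \circ \bigwedge_i F_i$, on both 1-cells and 2-cells.
Here and below we suppress the associativity and unit isomorphisms of $\wedge$.

\subsection*{Mandell's Functor}

We follow \cite[Section~4]{mandell}, with the maps $\phi_{jl}$ as in \cite[Notation~5.8]{GJO}.
A \emph{sequence} $m = (m_1, \ldots, m_r)$ will mean a finite, possibly empty, sequence of positive integers.
We write $m \oplus n$ for concatenation, and we call the summands of $|m| = \coprod_j \{1, \ldots, m_j\}$ the \emph{blocks} of $m$.

The category $\cA$ has sequences as objects.
A morphism $\phi \colon m \to n$ is a function $|m| \to |n|$ such that the preimage of each block of $n$ is empty or lies in one block of $m$.
If the preimage of block $l$ is nonempty and lies in block $j$, let
\[
\phi_{jl} \colon \ord{m_j} \to \ord{n_l}
\]
agree with $\phi$ on that preimage and vanish elsewhere.
Each $\Gamma$-category $X$ gives a functor $AX \colon \cA \to \Cat$, with $AX(m) = \prod_j X\ord{m_j}$ and
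\begin{equation}\label{eq:AX}
(\phi_* x)_l =
\begin{cases}
(\phi_{jl})_* x_j & \text{if block $l$ has nonempty preimage, lying in block $j$,}\\
* & \text{if block $l$ has empty preimage.}
\end{cases}
\end{equation}

\begin{definition}\label{def:P}
The category $\cP X$ is the Grothendieck construction of $AX$.
\begin{itemize}
\item Its objects are pairs $(m,x)$ with $x \in AX(m)$.
\item Its morphisms $(m,x) \to (n,y)$ are pairs $(\phi \colon m \to n,\ f \colon \phi_* x \to y)$, with composition $(\psi, g)(\phi, f) = (\psi\phi, g \circ \psi_* f)$.
\item Its sum is concatenation on objects and $(\phi \amalg \phi', (f,f'))$ on morphisms.
The unit is $((),*)$, and the braiding is $(\tau,1)$, where $\tau$ interchanges the two groups of blocks.
\end{itemize}
For a 1-cell $F \colon X \to Z$, the strict symmetric monoidal functor $\cP F$ applies $F$ to each entry of $x$ and $f$.
\end{definition}

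\section{Cartesian Permutative Categories}\label{sec:cartesian}

A choice of terminal object $e$ and of binary products $p_s \colon a_1 \oplus a_2 \to a_s$ determines a symmetric monoidal structure on a category \cite[VII.1]{maclane}.
In this structure $p_s (f_1 \oplus f_2) = f_s p_s$, $p_1 \xi = p_2$, and $p_2 \xi = p_1$.
The unit isomorphisms are projections, and the associativity isomorphism is the one compatible with the three projections.

\begin{definition}
A permutative category is \emph{cartesian} if its structure arises in this way.
\end{definition}

In a cartesian permutative category, the projections $a \oplus e \to a$ and $e \oplus a \to a$ are identities.
Consequently $p_1 = 1 \oplus {!}$ and $p_2 = {!} \oplus 1$, where $!$ denotes the unique morphism to $e$.

Suppose $H \colon \prod_i \sfC_i \to \sfD$ is a functor between cartesian permutative categories.
Its \emph{comparison morphisms}
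\[
\kappa_i \colon H(a_1 \oplus a_2) \to H(a_1) \oplus H(a_2)
\qquad (a_1, a_2 \in \sfC_i)
\]
are defined by $p_s \kappa_i = H(p_s)$ for $s = 1,2$.
They are natural in all variables because the projections are.
We call $H$ \emph{multicartesian} if every $\kappa_i$ is invertible and $H$ takes the value $e$ on each tuple with an entry $e$.

\begin{lemma}\label{lem:cartesian}
Each multicartesian functor $H$ has a unique structure of $k$-linear functor, namely $H^2_i = \kappa_i^{-1}$.
Every natural transformation between multicartesian functors is $k$-linear.
\end{lemma}

\begin{proof}
Suppose $H^2_i$ are linearity constraints for $H$.
Naturality with respect to $1 \colon a_1 \to a_1$ and ${!} \colon a_2 \to e$, together with constraint unity, gives
\[
p_1 \kappa_i H^2_i = H(1 \oplus {!}) H^2_i = 1 \oplus H(!) = p_1.
\]
Likewise $p_2 \kappa_i H^2_i = p_2$.
Hence $\kappa_i H^2_i = 1$, which proves uniqueness.

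Now put $H^2_i = \kappa_i^{-1}$.
The only endomorphism of $e$ is the identity.
This gives unity, and it gives constraint unity when a variable other than $a_1$ or $a_2$ is $e$.
If $a_s = e$, then for $t \neq s$ both projections in $p_t \kappa_i = H(p_t)$ are identities, so $\kappa_i = 1$.
After inverting the constraints, each remaining axiom equates two morphisms into a product, and we compare their components.
\begin{description}
\item[Associativity] Both $(\kappa_i \oplus 1)\kappa_i$ and $(1 \oplus \kappa_i)\kappa_i$ have the components $H(p_s)$, where $p_s \colon a_1 \oplus a_2 \oplus a_3 \to a_s$ are the three projections.
\item[Symmetry] Both $\kappa_i H(\xi)$ and $\xi \kappa_i$ have the components $H(p_2)$ and $H(p_1)$.
\item[2-By-2] Both $(\kappa_i \oplus \kappa_i)\kappa_j$ and $(1 \oplus \xi \oplus 1)(\kappa_j \oplus \kappa_j)\kappa_i$ have the component $H(p_s, p_t)$ in the factor $H(a_s, b_t)$.
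\end{description}
Finally, for a natural transformation $\alpha \colon H \to K$ we have
\[
p_s \kappa_i \alpha = K(p_s) \alpha = \alpha H(p_s) = p_s (\alpha \oplus \alpha) \kappa_i,
\]
so $\alpha$ commutes with the constraints.
Its component at a tuple with an entry $e$ is an endomorphism of $e$, hence the identity.
\end{proof}

\section{The Lax Slice Multifunctor}\label{sec:slice}

In this section we define a cartesian permutative category $\cL X$ for each $\Gamma$-category $X$, and we show that $\cL$ is a non-symmetric $\Cat$-enriched multifunctor.

\subsection*{Wedges of Representables}

For a sequence $m$, let $\Gamma^m = \bigvee_j \Gamma^{m_j}$.
We write $(j, \alpha)$ for the element $\alpha$ of the $j$th summand, and we call $(j, 1) \in \Gamma^m(\ord{m_j})$ the $j$th \emph{generator}.
By \eqref{eq:yoneda-wedge}, evaluation at the generators is an isomorphism
\begin{equation}\label{eq:yoneda}
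\GCat(\Gamma^m, X) \cong \bprod_j X\ord{m_j} = AX(m).
\end{equation}

For sequences $m^1, \ldots, m^k$, let $\bigotimes_i m^i$ be the sequence of products $m^1_{j_1} \cdots m^k_{j_k}$, with the indices $\ang{j_i}$ in reverse lexicographic order.
This operation is strictly associative, and its unit is the sequence $(1)$.
Define
\begin{equation}\label{eq:mu}
\mu \colon \bsma_i \Gamma^{m^i} \longrightarrow \Gamma^{\otimes_i m^i}
\qquad\text{by}\qquad
\ang{(j_i, \alpha_i)} \longmapsto \big(\ang{j_i}, \bsma_i \alpha_i\big).
\end{equation}
By (D1) and (D3), $\mu$ is a wedge of isomorphisms, so it is invertible.
It is the identity for $k = 0$ and $k = 1$.
Since $\otimes$ and the smash product of $\cF$ are strictly associative and unital, formula \eqref{eq:mu} and (D2) give
\begin{equation}\label{eq:mu-assoc}
\mu \circ \bsma_i \mu = \mu
\end{equation}
for inner factors of any arities, including zero.

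\subsection*{The Category \texorpdfstring{$\cL X$}{LX}}

\begin{definition}\label{def:L}
Suppose $X$ is a $\Gamma$-category.
The \emph{lax slice} $\cL X$ is the following small category.
\begin{itemize}
\item An object is a pair $(m,x)$ with $m$ a sequence and $x \colon \Gamma^m \to X$ a 1-cell.
\item A morphism $(u,f) \colon (m,x) \to (n,y)$ consists of a 1-cell $u \colon \Gamma^n \to \Gamma^m$ and a 2-cell $f \colon xu \Rightarrow y$.
\item Composition is pasting: $(v,g)(u,f) = (uv,\ g \cdot fv)$.
\end{itemize}
\end{definition}

Postcomposition makes $X \mapsto \cL X$ a 2-functor $\GCat \to \Cat$.
A 1-cell $F$ acts by $F_*(m,x) = (m,Fx)$ and $F_*(u,f) = (u,Ff)$.
A 2-cell $\theta$ gives the transformation $\theta_*$ with components $(1, \theta x)$, which is natural by the interchange law.

Two kinds of morphisms in $\cL X$ will be useful.
\begin{description}
\item[Restrictions] A set $S$ of indices of $m$ determines a subsequence $m_S$ and an inclusion of summands $\iota_S \colon \Gamma^{m_S} \to \Gamma^m$.
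The \emph{restriction} to $S$ is the morphism $(\iota_S, 1) \colon (m,x) \to (m_S, x\iota_S)$.
\item[Reorderings] A \emph{reordering} is a morphism $(u,1)$ in which $u$ only permutes summands: $u(l,\beta) = (\sigma l, \beta)$ for a bijection $\sigma$ of index sets with $n_l = m_{\sigma l}$.
It is invertible, and its inverse is a reordering.
\end{description}

\begin{lemma}\label{lem:products}
The category $\cL X$ is cartesian permutative, with
\[
e = ((),*)
\qquad\text{and}\qquad
(m,x) \oplus (n,y) = (m \oplus n, [x,y]),
\]
and with the restrictions to the two parts of $m \oplus n$ as projections.
\end{lemma}

\begin{proof}
The category $\GCat(\Gamma^{()}, Y)$ is terminal for every $Y$, so $e$ is a terminal object.
A morphism from $(m',x')$ to $(m \oplus n, [x,y])$ consists of a 1-cell $u \colon \Gamma^m \vee \Gamma^n \to \Gamma^{m'}$ and a 2-cell $f \colon x'u \Rightarrow [x,y]$.
By \eqref{eq:yoneda-wedge}, such pairs correspond bijectively to their precomposites with the two wedge inclusions, and these are the composites of $(u,f)$ with the two restrictions.
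Thus $\oplus$ is a product.
The two bracketings of a triple sum are the same object with the same three projections, and the restriction to all indices is the identity.
So the associativity and unit isomorphisms are identities.
\end{proof}

Composing with the projections shows that
\begin{equation}\label{eq:sum}
(u,f) \oplus (u',f') = (u \vee u', [f,f']),
\end{equation}
and that the braiding is the reordering that interchanges the two parts.

\subsection*{Operations}

For $k \geq 0$, define $\lambda \colon \prod_{i=1}^k \cL X_i \to \cL(\bigwedge_i X_i)$ by
\begin{equation}\label{eq:lambda}
\begin{split}
\lambda\ang{(m^i, x^i)} &= \big( \bten_i m^i,\ (\bsma_i x^i)\mu^{-1} \big),\\
\lambda\ang{(u^i, f^i)} &= \big( \mu (\bsma_i u^i) \mu^{-1},\ (\bsma_i f^i)\mu^{-1} \big).
\end{split}
\end{equation}
In words, we smash the given triangles together and transport the result along $\mu$.
Because $\wedge$ is a 2-functor, $\lambda$ is a functor, and it is 2-natural in the $X_i$:
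\begin{equation}\label{eq:lambda-nat}
\lambda \circ \bprod_i (F_i)_* = (\bsma_i F_i)_* \circ \lambda
\end{equation}
when the $F_i$ are 1-cells, and also when they are 2-cells.
For $k = 1$, $\lambda$ is the identity.
Substituting \eqref{eq:lambda} into itself and applying \eqref{eq:mu-assoc} gives
\begin{equation}\label{eq:lambda-assoc}
\lambda \circ \bprod_i \lambda = \lambda.
\end{equation}

\begin{definition}\label{def:LF}
For 1-cells $F, G \colon \bigwedge_i X_i \to Z$ and a 2-cell $\theta \colon F \Rightarrow G$, define
\[
\cL F = F_* \circ \lambda \colon \bprod_i \cL X_i \to \cL Z
\qquad\text{and}\qquad
\cL \theta = \theta_* \circ \lambda \colon \cL F \to \cL G.
\]
\end{definition}

\begin{lemma}\label{lem:reordering}
The functor $\cL F$ is multicartesian, and its comparison morphisms are reorderings.
\end{lemma}

\begin{proof}
If some $m^i$ is empty, then so is $\bigotimes_i m^i$, and $e$ is the only object with the empty sequence.
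Now fix $i$, and suppose the $i$th input is a sum $a_1 \oplus a_2$.
Its projections are the restrictions to complementary sets $S$ and $T$ of indices of $m^i$.
Let $S'$ be the set of those indices $(j_1, \ldots, j_k)$ with $j_i \in S$, and let $T'$ be its complement.
Formula \eqref{eq:mu} shows that
\[
\mu (1 \wedge \cdots \wedge \iota_S \wedge \cdots \wedge 1) \mu^{-1} = \iota_{S'},
\]
and likewise for $T$.
So $\cL F$ sends the two projections to the restrictions to $S'$ and $T'$.
It follows that $\kappa_i = ([\iota_{S'}, \iota_{T'}], 1)$, which is a reordering because $S'$ and $T'$ are complementary.
\end{proof}

\begin{proposition}\label{prop:L}
Definition~\ref{def:LF} gives a non-symmetric $\Cat$-enriched multifunctor $\cL \colon \GCat \to \Perm$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cartesian} and~\ref{lem:reordering}, each $\cL F$ is a strong multilinear functor and each $\cL\theta$ is a multilinear transformation.
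Since postcomposition is a 2-functor, $\cL$ is a functor on each category of operations, and $\cL(1_X)$ is the identity functor.
By \eqref{eq:lambda-nat} and \eqref{eq:lambda-assoc},
\[
\cL F \circ \bprod_i \cL F_i
= F_* \circ \lambda \circ \bprod_i (F_i)_* \circ \bprod_i \lambda
= F_* \circ (\bsma_i F_i)_* \circ \lambda
= \cL\big(F \circ \bsma_i F_i\big).
\]
This holds for 1-cells and for 2-cells.
Thus units and composition are preserved on underlying functors and transformations.
The linearity constraints then agree by the uniqueness in Lemma~\ref{lem:cartesian}.
\end{proof}

\section{Restriction to Inverse \texorpdfstring{$K$}{K}-Theory}\label{sec:restriction}

For $\phi \colon m \to n$ in $\cA$, define $\phi^* \colon \Gamma^n \to \Gamma^m$ on generators by
\begin{equation}\label{eq:phistar}
\phi^*(l,1) =
\begin{cases}
(j, \phi_{jl}) & \text{if block $l$ has nonempty preimage, lying in block $j$,}\\
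* & \text{if block $l$ has empty preimage.}
\end{cases}
\end{equation}
We call the 1-cells of this form \emph{admissible}.

\begin{lemma}\label{lem:embedding}
The isomorphism \eqref{eq:yoneda} identifies $\cP X$ with the permutative subcategory of $\cL X$ consisting of all objects and those morphisms $(u,f)$ with $u$ admissible.
This subcategory contains every reordering.
\end{lemma}

\begin{proof}
Comparing \eqref{eq:AX} with \eqref{eq:phistar} shows that, under \eqref{eq:yoneda}, the functor $\phi_*$ is precomposition with $\phi^*$.
As $AX$ is a functor for every $X$, the Yoneda Lemma gives $1^* = 1$ and $(\psi\phi)^* = \phi^*\psi^*$.
Each $\phi_{jl}$ in \eqref{eq:phistar} is nonzero, so $\phi^*$ determines these maps and their indices, and hence determines $\phi$.
Therefore $(\phi,f) \mapsto (\phi^*,f)$ is a faithful functor $\cP X \to \cL X$, bijective on objects, with the stated image.

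This functor preserves the unit.
It preserves sums by \eqref{eq:sum}, because $(\phi \amalg \psi)^* = \phi^* \vee \psi^*$.
Finally, the permutations of summands are precisely the 1-cells $\phi^*$ with $\phi$ a permutation of blocks.
So the braiding is preserved, and all reorderings lie in the image.
\end{proof}

\begin{lemma}\label{lem:closed}
If $u^1, \ldots, u^k$ are admissible, then so is $\mu (\bigwedge_i u^i) \mu^{-1}$.
\end{lemma}

\begin{proof}
Write $u^i = (\phi^i)^*$ with $\phi^i \colon m^i \to n^i$.
Identify $|\bigotimes_i m^i|$ with $\prod_i |m^i|$, so that block $\ang{j_i}$ is the product of the blocks $j_i$ in lexicographic order, and do the same for the $n^i$.
Let $\phi = \prod_i \phi^i$.
The preimage under $\phi$ of block $\ang{l_i}$ is the product of the preimages of the blocks $l_i$.
It is therefore empty or contained in one block, so $\phi$ is a morphism of $\cA$.

We compare $\phi^*$ and $\mu (\bigwedge_i u^i) \mu^{-1}$ on the generator $(\ang{l_i}, 1) = \mu\ang{(l_i,1)}$.
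If some block $l_i$ has empty preimage, both send it to the basepoint.
Otherwise let the preimage of block $l_i$ lie in block $j_i$.
Then $\phi_{\ang{j_i}\ang{l_i}} = \bigwedge_i \phi^i_{j_i l_i}$, and both send the generator to $(\ang{j_i}, \bigwedge_i \phi^i_{j_i l_i})$.
Hence the two 1-cells are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard each $\cP X$ as a permutative subcategory of $\cL X$ by Lemma~\ref{lem:embedding}.
All the data of the multifunctor $\cL$ restrict to these subcategories.
\begin{itemize}
\item By Lemma~\ref{lem:closed}, $\cL F$ restricts to a functor $\cP F \colon \prod_i \cP X_i \to \cP Z$.
\item By Lemma~\ref{lem:reordering}, the linearity constraints of $\cL F$ and their inverses are reorderings, so they lie in $\cP Z$.
\item The components of $\cL\theta$ have the form $(1,f)$, so they lie in $\cP Z$ and define a transformation $\cP\theta$.
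\end{itemize}
The multilinearity axioms, functoriality in $\theta$, and the preservation of units and composition are equations among these data.
They hold for $\cL$ by Proposition~\ref{prop:L}, and hence for $\cP$.
For $k = 1$ we have $\cL F = F_*$, which applies $F$ entrywise and has identity comparison morphisms.
Its restriction is Mandell's strict symmetric monoidal functor $\cP F$.
\end{proof}

\begin{remark}\label{rk:formulas}
Evaluating at generators gives explicit formulas.
The object $\cP F\ang{(m^i,x^i)}$ has sequence $\bigotimes_i m^i$, and its entry with index $\ang{j_i}$ is $F(x^1_{j_1}, \ldots, x^k_{j_k})$.
The morphism $\cP F\ang{(\phi^i,f^i)}$ consists of $\prod_i \phi^i$ and the entries $F(f^1_{l_1}, \ldots, f^k_{l_k})$.
The constraints are the block permutations that match up indices, and the entries of $\cP\theta$ are components of $\theta$.
For $k = 0$, $\cP F$ is the object with sequence $(1)$ whose entry is the value of $F \colon \Gamma^1 \to Z$ on the generator.
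These are the definitions in \cite[Sections~6--8]{JY}, so the two multifunctors coincide.
The failure of symmetry noted there is visible in the fact that $m \otimes n$ and $n \otimes m$ generally list their entries in different orders.
\end{remark}

\section{Application: Ring Categories}\label{sec:application}

A \emph{ring category} in the sense of Elmendorf and Mandell \cite{EM} is the same as a non-symmetric algebra over the terminal non-symmetric operad in the multicategory of permutative categories and multilinear functors; see \cite[11.2.16]{JYIII}.
Its multiplication is the binary operation, and its factorization morphisms are the two linearity constraints of that operation.
It is \emph{tight} if these are invertible.
We recover the following result of \cite[Section~9]{JY}, together with a description of the factorization morphisms by a universal property.

\begin{corollary}
Suppose $X$ is a monoid in $\GCat$.
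Then $\cL X$ and $\cP X$ are tight ring categories, and the inclusion $\cP X \subset \cL X$ strictly preserves all of the structure.
Their factorization morphisms are inverse to the comparison morphisms
\[
(a \oplus b)c \to ac \oplus bc
\qquad\text{and}\qquad
a(b \oplus c) \to ab \oplus ac
\]
for the categorical product $\oplus$ of $\cL X$.
\end{corollary}

\begin{proof}
The monoid $X$ is a non-symmetric multifunctor from the terminal non-symmetric operad to $\GCat$.
Composing it with $\cL$ and with $\cP$ gives two ring categories, which are tight because these multifunctors take values in $\Perm$.
The second is the restriction of the first by construction, and Lemma~\ref{lem:cartesian} identifies the constraints.
\end{proof}

\end{document}
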